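\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}^{n}}
\newcommand{\dH}{\dim_{\mathcal{H}}}
\newcommand{\Om}{\Omega_{\mathbb{B}}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the certainty principle]{A short proof of the certainty principle for spectra of singular measures}
\author{Claude}
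\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B25, 28A78, 42B10}
\keywords{uncertainty principle, finite configurations, Hausdorff dimension, PDE-constrained measures}

\begin{abstract}
Ayoush proved that the Fourier spectrum of a sufficiently singular non-negative measure on $\R^n$ contains any prescribed finite linear pattern. We obtain this theorem by applying Fourier inversion to one convolution. We also give short, self-contained proofs of its consequences for Fourier- and PDE-constrained vector measures. In particular, a product of three explicit wave operators on $\R^3$ shows that the dimension bound given by the wave cones is not sharp.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the link, found by Ayoush \cite{A}, between the dimension of a measure and the linear patterns present in its spectrum. Our purpose is to prove the results of \cite{A} in their full generality by simpler arguments. We first recall the notions involved.

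\begin{definition}
The spectrum $\spec(\mu)$ of a finite measure, or of a tempered distribution, is the support of $\widehat{\mu}$. The lower local dimension of a non-negative measure $\mu$ at $x\in\supp\mu$ is
\[
\underline{D}\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
\end{definition}

\begin{definition}
Let $\B=(B_1,\dots,B_k)$ be a tuple of real $n\times n$ matrices and let $B_0$ be the identity. The $\B$-configuration generated by $\xi\in\R^n$ is $\{B_0\xi,\dots,B_k\xi\}$; it is non-trivial when $\xi\neq0$. The generators of the configurations lying in a set $S\subset\R^n$ form the set
\[
\Om(S)=\{\xi\colon B_j\xi\in S\ \text{for}\ j=0,\dots,k\}.
\]
\end{definition}

The main theorem is the following certainty principle.

\begin{thm}[Theorem 1.4 in \cite{A}]\label{main}
Let $\B$ be any $k$-tuple of real $n\times n$ matrices, $k\ge1$. If a finite non-negative measure $\mu$ on $\R^n$ satisfies $\underline{D}\mu(x)<\frac{n}{k+1}$ at one point $x$, then
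\[
\Leb\big(\Om(\spec(\mu))\big)=+\infty .
\]
In particular, there is a non-trivial $\B$-configuration in $\spec(\mu)$.
\end{thm}

The proof in \cite{A} uses a multilinear counting form in the spirit of \cite{CLP}. The measure is regularized by Gaussians, the form is rewritten as an integral over $\R^{nk}$, and this integral is estimated from below along a sequence of scales. We start from the same product $\prod_j\widehat{\mu}(B_j\xi)$, but regard it as the Fourier transform of a non-negative measure on $\R^n$. These three steps then become unnecessary. Bounding the concentration of a sum of independent random variables by an integral of its characteristic function is a classical device in probability (cf.\ \cite{Es}).

The applications of Theorem \ref{main} concern the lower Hausdorff dimension of vector measures,
\[
\dH(\mu)=\inf\{\dH(F)\colon F\ \text{Borel},\ |\mu|(F)>0\},
\]
under constraints of two kinds.

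\begin{definition}[\cite{RW}]
A bundle is a continuous map $\phi$ from $S^{n-1}$ to the Grassmannian of $d$-dimensional subspaces of a finite dimensional complex inner product space $E$. A finite $E$-valued measure $\mu$ belongs to $\M_\phi(\R^n,E)$ if $\widehat{\mu}(\xi)\in\phi(\xi/|\xi|)$ for all $\xi\ne0$. The level sets of $\phi$ are
\[
\phi^{-1}(v)=\{\xi\in S^{n-1}\colon v\in\phi(\xi)\},\qquad v\in E\setminus\{0\}.
\]
\end{definition}

\begin{definition}[\cite{ADHR}]
Let $\Ab=\sum_{|\beta|=m}A_\beta\partial^\beta$ be a homogeneous operator whose coefficients are constant real matrices, and put $\A[\xi]=\sum_{|\beta|=m}A_\beta\xi^\beta$. A locally finite vector measure $\mu$ is $\Ab$-free if the distribution $\Ab\mu$ vanishes. The $\ell$-wave cone $\Lambda^\ell(\Ab)$ consists of the vectors $v$ such that every $\ell$-dimensional subspace of $\R^n$ contains some $\xi\neq0$ with $\A[\xi]v=0$.
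\end{definition}

Roginskaya and Wojciechowski \cite{RW} proved that $\dH(\mu)\ge1$ on $\M_\phi(\R^n,E)$ when $\phi$ is H\"older continuous with exponent above $\frac12$ and no level set is the whole sphere. Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR} proved that $\Lambda^\ell(\Ab)=\{0\}$ forces $\dH(\mu)\ge\ell$ for $\Ab$-free measures; for first order operators there is also an elementary blow-up proof \cite{AR}. Stolyarov \cite{S} extended this bound to smooth bundles. Ayoush showed that it need not be optimal, and we prove his result with explicit examples.

\begin{thm}[cf.\ Theorem 1.8 in \cite{A}]\label{sharper}
The scalar operator
\begin{equation}\label{operator}
\Ab=(9\partial_1^2-5\Delta)(9\partial_2^2-6\Delta)(9\partial_3^2-7\Delta)
\end{equation}
on $\R^3$ has $\Lambda^2(\Ab)\ne\{0\}$, and yet $\dH(\mu)\ge\frac32$ for all $\Ab$-free measures $\mu$. The constant rank system \eqref{system} has the same two properties.
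\end{thm}

The operator in \cite{A} is obtained by performing surgeries on a great circle, covering the resulting curve with many small discs, and perturbing a rotation. Here this construction is replaced by Lemma \ref{circles}. As in \cite{A}, the dimension bound comes from a criterion in terms of level sets.

\begin{thm}[Theorems 1.9 and 3.1 in \cite{A}]\label{bundles}
Let $\phi$ be a smooth bundle and $k\ge1$. Assume that every level set $L$ of $\phi$ admits maps $Q_1,\dots,Q_k\in O(n)$ with $L\cap Q_1L\cap\dots\cap Q_kL=\emptyset$. Then all $\mu\in\M_\phi(\R^n,E)$ satisfy $\dH(\mu)\ge\frac{n}{k+1}$.
\end{thm}

The proof in \cite{A} invokes Theorem 1.2 of \cite{S}, which provides a tangent measure with small local dimension at the origin and rests on a delicate count of good scales. We do not need that theorem. It is enough to control the growth of a tangent measure at infinity, and for this one only has to maximize a density ratio.

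The note is arranged as follows. In Section \ref{sec:conv} we prove Theorem \ref{main} and its counterpart for arithmetic progressions. Section \ref{sec:bundles} contains the proof of Theorem \ref{bundles}, in a form that also covers differential constraints. The examples are treated in Section \ref{sec:example}. No result of the papers discussed above is used in the proofs.

\subsection{Notation}
We write $\M^+(X)$ for the finite non-negative Borel measures on $X$, $|\mu|$ for the variation of $\mu$, and $\|\mu\|$ for the total mass of $|\mu|$. Balls $B(x,r)$ are closed, $\Leb$ and $\HH^\alpha$ are the Lebesgue and Hausdorff measures, and $\|B\|$ is the operator norm of a matrix. A cone is a set invariant under positive dilations. The symbol $\lesssim$ denotes an inequality up to a multiplicative constant. On $\R^n$ we put
\[
\widehat{\mu}(\xi)=\int e^{-2\pi i\langle y,\xi\rangle}\,d\mu(y).
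\]

\section{Applications of convolutions to finite configurations}\label{sec:conv}

\subsection{Proof of Theorem \ref{main}}
The only tool is Fourier inversion: a finite measure $\nu$ with $\widehat{\nu}\in L^1(\R^n)$ has a density bounded by $\|\widehat{\nu}\|_{L^1}$.

\begin{lem}\label{ball}
Let $\mu\in\M^+(\R^n)$ and suppose that $\Omega=\Om(\spec(\mu))$ has finite Lebesgue measure. Then, with $C$ depending only on $\B$,
\[
\mu(B(x,r))^{k+1}\le C\,\|\mu\|^{k+1}\,\Leb(\Omega)\,r^n\qquad\text{for all } x\in\R^n,\ r>0.
\]
\end{lem}

\begin{proof}
Let $\nu$ be the image of the product measure $\mu^{\otimes(k+1)}$ under the map
\[
(y_0,\dots,y_k)\mapsto B_0^Ty_0+\dots+B_k^Ty_k .
\]
Its transform $\widehat{\nu}(\xi)=\prod_{j=0}^k\widehat{\mu}(B_j\xi)$ is bounded by $\|\mu\|^{k+1}$ and vanishes outside $\Omega$. Hence $\nu$ has a density bounded by $\|\mu\|^{k+1}\Leb(\Omega)$. The map sends $B(x,r)^{k+1}$ into a ball $D$ of radius $r\sum_j\|B_j\|$, so
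\[
\mu(B(x,r))^{k+1}\le\nu(D)\le\|\mu\|^{k+1}\,\Leb(\Omega)\,\Leb(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the set $\Om(\spec(\mu))$ had finite measure, the lemma would give $\mu(B(x,r))\lesssim r^{n/(k+1)}$, and thus $\underline{D}\mu(x)\ge\frac{n}{k+1}$.
\end{proof}

\subsection{The certainty principle on the circle}
The same device yields the results of \cite{A} on $\T=\R/2\pi\Z$. They are not used later. For $S\subset\Z$, let $t_N(S)$ be the number of pairs $(m,l)\in\Z^2$ such that $m$, $m+l$ and $m+2l$ lie in $S\cap[-N,N]$.

\begin{thm}[Theorems 2.2 and 2.4 in \cite{A}]
Let $\mu\in\M^+(\T)$ satisfy $\underline{D}\mu(x)<\gamma$ at some point $x$. Then
\[
\limsup_{N\to\infty}N^{-\beta}\,t_N(\spec(\mu))=+\infty\qquad\text{for } \beta<2-3\gamma .
\]
If $\underline{D}\mu(x)<\frac13$, then $\spec(\mu)$ contains a non-constant three-term arithmetic progression whose middle term is not zero.
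\end{thm}

\begin{proof}
We may assume that $x=0$ and $\|\mu\|=1$, and we normalize Fourier coefficients so that $\widehat{\mu}(0)=1$. The image $\nu$ of $\mu^{\otimes3}$ under the map $y\mapsto(y_0+y_1+y_2,\,y_1+2y_2)$ has coefficients $\widehat{\nu}(m,l)=\widehat{\mu}(m)\widehat{\mu}(m+l)\widehat{\mu}(m+2l)$. The Fej\'er kernel $F_N(s)=\sum_{|m|<N}(1-|m|/N)e^{ims}$ is non-negative, and it is at least $N/2$ for $|s|\le1/N$. Therefore
\[
\frac{N^2}{4}\,\mu\Big(B\Big(0,\frac1{3N}\Big)\Big)^3\le\int_{\T^2}F_N(s)F_N(s')\,d\nu(s,s')\le t_{3N}(\spec(\mu)).
\]
There are arbitrarily small $r$ with $\mu(B(0,r))\ge r^\gamma$, and for $N=\lfloor 1/(3r)\rfloor$ we get $t_{3N}(\spec(\mu))\gtrsim N^{2-3\gamma}$. For the last assertion take $\gamma<\frac13$ and $\beta=1$, and note that at most $4N+1$ pairs counted by $t_N$ have $l=0$ or $m+l=0$.
\end{proof}

\section{Proof of Theorem \ref{bundles}}\label{sec:bundles}

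We treat the two kinds of constraints together, and we allow arbitrary matrices in place of orthogonal ones.

\begin{thm}\label{general}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\mu\in\M_\phi(\R^n,E)$ for a smooth bundle $\phi$, and $\Pi(\xi)$ is the orthogonal projection onto $\phi(\xi/|\xi|)^\perp$;
\item[(b)] $\mu$ is $\Ab$-free for a homogeneous operator $\Ab$, and $\Pi(\xi)=\A[\xi]$.
\end{enumerate}
Assume that for every $v\ne0$ there is a $k$-tuple $\B$ such that the closed cone
\[
K_v=\{0\}\cup\{\xi\neq0\colon\Pi(\xi)v=0\}
\]
contains no non-trivial $\B$-configuration. Then $\dH(\mu)\ge\frac{n}{k+1}$.
\end{thm}

Theorem \ref{bundles} is case (a) with $B_j=Q_j^{-1}$, because $K_v\cap S^{n-1}=\phi^{-1}(v)$.

The proof consists of two lemmas about non-negative measures $\theta$ on $\R^n$ which satisfy, for some $\alpha>0$,
\begin{equation}\label{growth}
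1\le\theta(B(0,R))\le R^\alpha\qquad\text{for all } R\ge1.
\end{equation}
Summation over dyadic shells shows that such measures obey
\begin{equation}\label{tail}
\int\Big(1+\frac{|y|}{R}\Big)^{-\alpha-1}d\theta(y)\le(1+2^{\alpha+1})R^\alpha\qquad\text{for all } R\ge1 .
\end{equation}
In particular, they are tempered.

The plan of blowing up $\mu$ and multiplying the limit by a function with compact spectrum is taken from \cite{S}, as it is in \cite{A}. The first lemma corresponds to the easy, preliminary part of Section 2 of \cite{S}; see also \cite{AR} for blow-ups at points of infinite upper density.

\begin{lem}\label{blowup}
Let $\mu$ be a finite vector measure on $\R^n$, let $\alpha>0$, and let $F$ be a Borel set with $\HH^\alpha(F)=0<|\mu|(F)$. Then there are a point $x\in F$, radii $r_i\to0$, a unit vector $v$ and a measure $\theta\ge0$ satisfying \eqref{growth}, such that the measures
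\[
\mu_i(A)=\frac{\mu(x+r_iA)}{|\mu|(B(x,r_i))}
\]
converge to $v\theta$ as tempered distributions.
\end{lem}

\begin{proof}
Write $\mu=f\sigma$, where $\sigma=|\mu|$ and $|f|=1$. Let $F_m$ be the set of $x\in F$ with $\sigma(B(x,r))\le mr^\alpha$ for all $r>0$. Any set $U$ meeting $F_m$ has outer measure $\sigma(U)\le m(\diam U)^\alpha$, so $\HH^\alpha(F)=0$ gives $\sigma(F_m)=0$ for every $m$. By the Lebesgue--Besicovitch theorem (Remark 2.15(3) in \cite{M}), $\sigma$-almost every $x$ satisfies
\begin{equation}\label{lebesgue}
\int_{B(x,r)}|f-f(x)|\,d\sigma=o\big(\sigma(B(x,r))\big)\qquad\text{as } r\to0 .
\end{equation}
Fix such a point in $F\setminus\bigcup_mF_m$ and put $v=f(x)$.

The function $h(r)=r^{-\alpha}\sigma(B(x,r))$ is unbounded, upper semicontinuous, and at most $\|\sigma\|r^{-\alpha}$. Let $r_i$ be a point where it attains its maximum over $[1/i,\infty)$. Then $h(r_i)\to\infty$, and so $r_i\to0$. For $R\ge1$ we have $h(Rr_i)\le h(r_i)$, which shows that each $|\mu_i|$ satisfies \eqref{growth}.

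Along a subsequence, $|\mu_i|$ converges against $C_c(\R^n)$ to a measure $\theta\geq0$. In the limit the mass of a compact set cannot drop and that of an open set cannot rise, so $\theta$ satisfies \eqref{growth} too. By \eqref{lebesgue} and \eqref{growth}, the variation of $\mu_i-v|\mu_i|$ on any fixed ball tends to zero. Thus $\mu_i\to v\theta$ against $C_c(\R^n)$, and the uniform bound \eqref{tail} with $R=1$ extends this convergence to Schwartz functions.
\end{proof}

The second lemma is a Liouville-type statement, obtained by using Lemma \ref{ball} at large scales.

\begin{lem}\label{liouville}
Let $K$ be a closed cone with $\Om(K)=\{0\}$. If a measure $\theta\ge0$ satisfies \eqref{growth} and $\spec(\theta)\subset K$, then $\alpha\ge\frac{n}{k+1}$.
\end{lem}

\begin{proof}
Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $B(0,1)$ and $\spec(\psi)\subset B(0,1)$. One can take $\psi=2|\widehat{g}|^2$, where $g$ is a smooth probability density supported in $B(0,\frac18)$. For $R\ge1$ put $\theta_R(A)=\theta(RA)$ and $\tau_R=\psi\theta_R$. By \eqref{growth} and \eqref{tail},
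\[
\tau_R(B(0,1/R))\ge1\qquad\text{and}\qquad\|\tau_R\|\lesssim R^\alpha .
\]
As $K$ is a cone, $\spec(\theta_R)\subset K$, whence $\spec(\tau_R)\subset K+B(0,1)$. It follows that
\[
\Om(\spec(\tau_R))\subset\{\rho\le1\},\qquad\text{where}\quad\rho(\xi)=\max_{0\le j\le k}\dist(B_j\xi,K).
\]
The function $\rho$ is continuous, positively homogeneous of degree one, and positive off the origin. Hence $\{\rho\le1\}$ is a bounded set, and it does not depend on $R$. Lemma \ref{ball}, applied to $\tau_R$ with $r=1/R$, gives $1\lesssim R^{\alpha(k+1)-n}$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\alpha>\dH(\mu)$ and choose a bounded Borel set $F$ with $\HH^\alpha(F)=0<|\mu|(F)$. Apply Lemma \ref{blowup} to $\mu$ in case (a), and to the restriction of $\mu$ to an open ball $U\supset F$ in case (b). We claim that
\begin{equation}\label{limit}
(\Pi v)\,\widehat{\theta}=0\qquad\text{on } \R^n\setminus\{0\}.
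\end{equation}
In case (a), translations and dilations preserve $\M_\phi(\R^n,E)$, so $\Pi\widehat{\mu_i}=0$ off the origin. Since $\Pi$ is smooth there, we may pass to the limit. In case (b), $\Ab\mu_i=0$ on the sets $(U-x)/r_i$, which eventually contain any given ball. Hence $\Ab(v\theta)=0$, and we take the Fourier transform.

Near any point outside $K_v$, some coordinate of $\Pi v$ is a smooth function without zeros. So \eqref{limit} implies $\spec(\theta)\subset K_v$, and Lemma \ref{liouville} gives $\alpha\ge\frac{n}{k+1}$.
\end{proof}

\section{Proof of Theorem \ref{sharper}}\label{sec:example}

Following \cite{A}, we look for a union of circles on $S^2$ which meets every plane through the origin and can be rotated off itself. (Sextic curves with the first property are known; see Section 5 of \cite{K}.) The symbol of the operator \eqref{operator} is
\[
P(\xi)=\prod_{j=1}^3 9\big(\xi_j^2-a_j|\xi|^2\big),\qquad(a_1,a_2,a_3)=\Big(\frac59,\frac69,\frac79\Big),
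\]
and its zero set on the sphere is
\[
Z=\{\xi\in S^2\colon\xi_j^2=a_j\ \text{for some } j\}.
\]
All that matters is that the numbers $a_j$ are distinct, exceed $\frac12$, and add up to $2$.

\begin{lem}\label{circles}
The set $Z$ meets every two-dimensional subspace of $\R^3$, and it is disjoint from its image under the rotation $Q(\xi_1,\xi_2,\xi_3)=(\xi_3,\xi_1,\xi_2)$.
\end{lem}

\begin{proof}
Let $u$ be a unit vector. On the circle $u^\perp\cap S^2$ the function $\xi_j^2$ takes all values in $[0,1-u_j^2]$. Since $\sum_j(1-u_j^2)=2=\sum_ja_j$, we have $a_j\le1-u_j^2$ for some $j$. Thus $u^\perp$ meets $Z$.

A unit vector has at most one coordinate whose square exceeds $\frac12$. A point of $Z$ has such a coordinate, and the value of its square determines its position. The map $Q$ keeps the value and changes the position, so $Z\cap QZ=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharper}]
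For the scalar operator $\Ab=P(\partial)$ we have $K_v\cap S^2=Z$ for every $v\ne0$. The first part of Lemma \ref{circles} says that $\Lambda^2(\Ab)=\R$. By the second part, case (b) of Theorem \ref{general} applies with $k=1$ and $B_1=Q$, and gives $\dH(\mu)\ge\frac32$. This already proves Theorem 1.8 of \cite{A}.

To get an example of constant rank, we borrow from \cite{A} the idea of multiplying by the squares of the coordinates. Put
\begin{equation}\label{system}
\Ab'(\mu_0,\mu_1,\mu_2,\mu_3)=\big(\Delta^4\mu_j-\partial_j^2P(\partial)\mu_0\big)_{j=1,2,3}.
\end{equation}
This operator is homogeneous of order eight. At each $\xi\in S^2$ the kernel of its symbol is the line spanned by
\[
\big(1,\ \xi_1^2P(\xi),\ \xi_2^2P(\xi),\ \xi_3^2P(\xi)\big).
\]
Let $v=(v_0,v_1,v_2,v_3)\ne0$ and $L=K_v\cap S^2$. If $v_0=0$, then $L$ is empty, so we may assume that $v_0=1$. For $v=(1,0,0,0)$ we have $L=Z$; hence $v\in\Lambda^2(\Ab')$ and $L\cap QL=\emptyset$. For any other $v$, a point $\xi\in L$ satisfies
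\[
P(\xi)=v_1+v_2+v_3\neq0\qquad\text{and}\qquad\xi_j^2=\frac{v_j}{v_1+v_2+v_3},
\]
so $L$ is finite. A small rotation about an axis missing $L$ then moves $L$ off itself. Theorem \ref{general} again gives $\dH(\mu)\ge\frac32$.
\end{proof}

\begin{remark}
Neither statement is vacuous. For $\xi\in Z$, the area measure on the plane $\xi^\perp$ is a singular $\Ab$-free measure. The system \eqref{system} also has non-zero solutions of finite variation, for instance $\mu_0=\Delta^4g$, $\mu_j=\partial_j^2P(\partial)g$ with $0\neq g\in C_c^\infty(\R^3)$.
\end{remark}

\begin{thebibliography}{ADHR}

\bibitem[AR]{AR} A. Arroyo-Rabasa, \emph{An elementary approach to the dimension of measures satisfying a first-order linear PDE constraint}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1812.07629.

\bibitem[ADHR]{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. 29 (2019); arXiv:1811.01847.

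\bibitem[Ay]{A} R. Ayoush, \emph{On finite configurations in the spectra of singular measures}, arXiv:2108.12036.

\bibitem[C\L P]{CLP} V. Chan, I. \L aba and M. Pramanik, \emph{Finite configurations in sparse sets}, J. Anal. Math. 128 (2016), 289--335.

\bibitem[Es]{Es} C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 5 (1966), 210--216.

\bibitem[K+]{K} N. Kaihnsa, M. Kummer, D. Plaumann, M. Sayyary Namin and B. Sturmfels, \emph{Sixty-four curves of degree six}, arXiv:1703.01660.

\bibitem[Ma]{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[RW]{RW} M. Roginskaya and M. Wojciechowski, \emph{Singularity of vector valued measures in terms of Fourier transform}, J. Fourier Anal. Appl. 12 (2006), 213--223.

\bibitem[St]{S} D. Stolyarov, \emph{Dimension estimates for vectorial measures with restricted spectrum}, arXiv:2010.14961.

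\end{thebibliography}

\end{document}
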